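# A short proof of Kasprzak's slice theorem for Rieffel-deformed quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasprzak deformed a quantum group $(A,\Delta)$, on which an abelian group acts by automorphisms, into a braided quantum group $(A^\Psi,\Delta^\Psi)$. His main theorem says that the slices of the twisted multiplicative unitary $W^\Psi$ span $A^\Psi$. We observe that, up to a conjugation that slices do not see, $W^\Psi$ is the image of $W$ under a $*$-homomorphism. This gives a short proof from the definitions, without Landstad's theorem, averaging over the dual group, or a density lemma. The proof works for all continuous 2-cocycles. We also prove that $W^\Psi\in M(\mathcal K(L)\otimes A^\Psi)$, which was an unproved hypothesis in Kasprzak's bicharacter equation.

## 1. The theorem

Tensor products of C\*-algebras are minimal, and $[\,\cdot\,]$ denotes closed linear span. A *morphism* $D\to D'$ is a nondegenerate $*$-homomorphism $D\to M(D')$, extended to $M(D)$ as usual.

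Let $\Gamma$ be a locally compact abelian group. We write $s,t$ for elements of $\Gamma$ and $p,q,r$ for elements of $\widehat\Gamma$. Put $C=C^*(\Gamma)=C_0(\widehat\Gamma)$, so that $\lambda_t\in M(C)$ is the function $q\mapsto q(t)$. The algebra $C$ acts on $E=L^2(\Gamma)$ by $(\lambda_t\xi)(s)=\xi(s+t)$. Let $K=\mathcal K(E)$ be the compact operators.

**The deformed algebra** [K1]. Let $\rho$ be a continuous action of $\Gamma$ on a C\*-algebra $A$, and let $B=\Gamma\ltimes A$. Thus $A,C\subset M(B)$, $B=[CA]$ and $\rho_t(a)=\lambda_ta\lambda_t^*$. The dual action $\hat\rho$ fixes $A$, and $\hat\rho_p(\lambda_t)=p(t)\lambda_t$.

Let $\Psi:\widehat\Gamma\times\widehat\Gamma\to\mathbb T$ be a continuous normalized 2-cocycle:
$$\Psi(r,q+p)\,\Psi(q,p)=\Psi(r+q,p)\,\Psi(r,q).\tag{1}$$
Put $U_p=\Psi(\cdot,p)\in M(C)$ and $\beta_p(b)=U_p^*\hat\rho_p(b)U_p$. By (1), $U_q\hat\rho_q(U_p)$ is a scalar multiple of $U_{q+p}$. So $\beta$ is a continuous action of $\widehat\Gamma$ on $B$, and $\beta_p(\lambda_t)=p(t)\lambda_t$.

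The *Rieffel deformation* $A^\Psi$ is the set of $x\in M(B)$ that satisfy the Landstad conditions:

- **(L1)** $\beta_p(x)=x$ for all $p$;
- **(L2)** $t\mapsto\lambda_tx\lambda_t^*$ is norm continuous;
- **(L3)** $CxC\subset B$.

It is clearly a closed linear subspace of $M(B)$.

**The deformed unitary** [K2]. Let $(A,\Delta)$ be the quantum group given by a modular multiplicative unitary $W$ on $H\otimes H$, with dual algebra $\widehat A\subset\mathcal B(H)$. Then $W\in M(\widehat A\otimes A)$ [Wo, SW]. Suppose that $\rho$ acts by automorphisms of $(A,\Delta)$, and let $\sigma$ be the induced continuous action on $\widehat A$. By the definitions of $A$ and $\sigma$,
$$A=[(\omega\otimes\mathrm{id})W:\omega\in\mathcal B(H)_*],\qquad(\sigma_s\otimes\mathrm{id})W=(\mathrm{id}\otimes\rho_s)W.\tag{2}$$

Put $\Omega(p,q)=\overline{\Psi(-p,q)}$, a unitary in $M(C\otimes C)$, and define
$$W^\Psi=\Omega W\Omega^*\in M\big((\Gamma\ltimes\widehat A)\otimes B\big).$$
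If $\Psi$ is a bicharacter, as [K2] assumes at this point, then $\Omega=\Psi$, and $W^\Psi$ is exactly Kasprzak's unitary $\Psi W\Psi^*$.

As in [K2], we let $\Gamma\ltimes\widehat A$ act on $L=L^2(\Gamma,H)=H\otimes E$ by the regular representation. That is, $\lambda_t$ acts on $E$, and $\hat a\in\widehat A$ acts as multiplication by $s\mapsto\sigma_s(\hat a)$.

> **Theorem 1.** For every continuous 2-cocycle $\Psi$,
> $$A^\Psi=[(\omega\otimes\mathrm{id})W^\Psi:\omega\in\mathcal B(L)_*].$$

For bicharacters this is [K2, Theorem 4.8]. There $B$ is also represented faithfully on $L$, which does not affect the statement. All references to [K2] are to the arXiv version.

## 2. Earlier work and what is new

The only proof of [K2, Theorem 4.8] that I know is Kasprzak's. It has three parts:

1. The space $\mathcal V$ of slices satisfies (L1)–(L3).
2. $[C\mathcal VC]=B$.
3. The density lemma [K1, Lemma 2.6] then gives $[\mathcal V]=A^\Psi$.

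The analytic work lies in the density lemma. It rests on Landstad's theory of integrable elements and on the unbounded averaging map $\mathfrak E=\int_{\widehat\Gamma}\beta_p\,dp$ [L]. It needs the estimate $\|\mathfrak E(fbg)\|\le\|f\|_2\|b\|\|g\|_2$, and the theorem that these averages lie in the Landstad algebra and span it. It also needs a Fourier inversion computation with four test functions.

There is a second approach to Landstad duality, through slices of a homomorphism. It is due to Quigg [Q] and Vaes [V, Theorem 6.7], and was extended by Roy and Woronowicz [RW]. Bhowmick, Neshveyev and Sangha [BNS] use it to define cocycle deformations. The homomorphism $\Theta$ below is their $\eta^\omega$, up to conventions, and they also use the function $v$ of Lemma 2. The statement of Lemma 3 is known, as a consequence of these duality theorems.

Roy [R] proved slice and multiplier theorems for manageable braided multiplicative unitaries. To use them here one would first need a braided pentagon equation and manageability, which [K2] does not provide.

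This note contributes the following.

- **A simpler proof.** The new observation is Lemma 2: $W^\Psi$ is conjugate to $(\mathrm{id}\otimes\Theta)W$ by a unitary on $L$. This is one instance of the cocycle identity. Parts 2 and 3 above, with all the integration theory behind them, are then replaced by the single line (6). We prove Lemma 3 directly, so no duality theorem is used. If one grants Landstad's theorem, as [K2] does, part 1 disappears as well (Remark 4).
- **Weaker hypotheses.** The cocycle need not be a bicharacter, and only the properties (2) of $W$ are used.
- **An unconditional bicharacter equation.** Theorem 5 removes the hypothesis $W^\Psi\in M(\mathcal K(L)\otimes A^\Psi)$ from [K2, Theorem 4.9].

Section 3 is the entire proof of Theorem 1.

## 3. Proof of Theorem 1

For a Hilbert space $\mathcal H$ and a subset $\mathcal S\subset M(\mathcal K(\mathcal H)\otimes B)$, put
$$\operatorname{sl}\mathcal S=[(\omega\otimes\mathrm{id})T:\ T\in\mathcal S,\ \omega\in\mathcal B(\mathcal H)_*]\subset M(B).$$
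It suffices to use functionals $\langle\xi,\,\cdot\,\eta\rangle$ with $\xi$ and $\eta$ ranging over total subsets of $\mathcal H$. This gives the following rule.

**(S)** *The space $\operatorname{sl}\mathcal S$ does not change if $\mathcal S$ is multiplied on either side by $u\otimes1$ or by $D\otimes1$, where $u$ is a unitary on $\mathcal H$ and $D$ is a nondegenerate C\*-algebra on $\mathcal H$.*

Both $C_0(\Gamma)$ and $C_0(\widehat\Gamma)=C$ act nondegenerately on $E$. So a bounded strictly continuous $M(B)$-valued function on $\Gamma$, or on $\widehat\Gamma$, is an element of $M(K\otimes B)$. Let $X\in M(K\otimes C)$ be the unitary $s\mapsto\lambda_s$. Define three morphisms $B\to K\otimes B$ by
$$\alpha(x)=X(1\otimes x)X^*=(s\mapsto\lambda_sx\lambda_s^*),\qquad\beta(x)=(p\mapsto\beta_p(x)),\qquad\Theta(x)=X\beta(x)X^*.$$
Here $\beta$ is $x\mapsto1\otimes x$ followed by the automorphism $F\mapsto(p\mapsto\beta_p(F(p)))$ of $C\otimes B$. So it is indeed a morphism, and $[(C\otimes1)\beta(B)]=C\otimes B$.

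Since $\lambda_s^*\lambda_{s+t}=\lambda_t$, we have $X^*(\lambda_t\otimes1)X=\lambda_t\otimes\lambda_t=\beta(\lambda_t)$. Also $X$ commutes with $1\otimes\lambda_t$. A morphism of a group C\*-algebra is determined by its values on the group, so
$$\Theta(f)=f\otimes1\quad(f\in C),\qquad X^*F(p,q)X=F(p+q,q)\quad(F\in M(C\otimes C)).\tag{3}$$

**Lemma 2.** *Let $v\in M(C)\subset\mathcal B(E)$ be the unitary $v(p)=\Psi(-p,p)$. Then, in $M(\mathcal K(H)\otimes K\otimes B)$,*
$$W^\Psi=(1\otimes v^*\otimes1)\,(\mathrm{id}\otimes\Theta)(W)\,(1\otimes v\otimes1).$$

*Proof.* For $a\in A$ we have $\beta_p(a)=U_p^*aU_p$. Thus $\beta(a)=U^*(1\otimes a)U$, where $U(p,q)=\Psi(q,p)$. Identity (1) with $r=-p-q$ reads
$$\overline{\Psi(q,p)}=v(p+q)\,\Omega(p+q,q)\,\overline{v(p)}.$$
By (3), this says that $XU^*=(v\otimes1)\,\Omega X\,(v^*\otimes1)$. As $v\otimes1$ commutes with $1\otimes a$, we get
$$\Theta(a)=(v\otimes1)\,\Omega\,\alpha(a)\,\Omega^*\,(v^*\otimes1)\qquad(a\in A).\tag{4}$$
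When its first leg is represented on $L$, the unitary $W$ becomes the function $s\mapsto(\sigma_s\otimes\mathrm{id})W$. By (2) this is $s\mapsto(\mathrm{id}\otimes\rho_s)W$, which is $(\mathrm{id}\otimes\alpha)(W)$. Hence $W^\Psi=(1\otimes\Omega)(\mathrm{id}\otimes\alpha)(W)(1\otimes\Omega^*)$, and (4) gives the claim. ∎

**Lemma 3.** $\operatorname{sl}\Theta(A)=\operatorname{sl}\Theta(B)=A^\Psi$.

*Proof.* Since $B=[CA]$, (3) and (S) give
$$\operatorname{sl}\Theta(B)=\operatorname{sl}\big((C\otimes1)\Theta(A)\big)=\operatorname{sl}\Theta(A).\tag{5}$$

*The inclusion $A^\Psi\subset\operatorname{sl}\Theta(B)$.* Let $x\in A^\Psi$. The slice of $\alpha(x)$ by a unit vector $\xi\in C_c(\Gamma)$ is $\int|\xi(s)|^2\lambda_sx\lambda_s^*\,ds$. By (L2) it tends to $x$ as the support of $\xi$ shrinks to $0$. Therefore
$$x\ \overset{\text{(L2)}}{\in}\ \operatorname{sl}\alpha(x)\ \overset{\text{(L1)}}{=}\ \operatorname{sl}\Theta(x)\ \overset{\text{(3), (S)}}{=}\ \operatorname{sl}\Theta(CxC)\ \overset{\text{(L3)}}{\subset}\ \operatorname{sl}\Theta(B).\tag{6}$$

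*The inclusion $\operatorname{sl}\Theta(B)\subset A^\Psi$.* Let $b\in B$. We check the three conditions for the slices of $\Theta(b)$.

(L1) Let $m_r$ be multiplication by the character $r$ on $E$. Then $m_r^*\lambda_tm_r=r(t)\lambda_t$, so $m_r^*fm_r=f(\cdot+r)$ for $f\in C$. Hence
$$(\mathrm{id}\otimes\beta_r)\beta(b)=\beta(\beta_r(b))=(m_r^*\otimes1)\beta(b)(m_r\otimes1).\tag{7}$$
Also $(\mathrm{id}\otimes\beta_r)X=X(m_r\otimes1)$. So $\mathrm{id}\otimes\beta_r$ fixes $\Theta(b)$.

(L2) The automorphism $\operatorname{Ad}\lambda_t$ commutes with each $\beta_p$ and fixes each $\lambda_s$. So $(\mathrm{id}\otimes\operatorname{Ad}\lambda_t)\Theta(b)=\Theta(\lambda_tb\lambda_t^*)$, which is norm continuous in $t$.

(L3) We have $(K\otimes C)X=K\otimes C$, $K=[KC]$ and $[(C\otimes1)\beta(B)]=C\otimes B$. So
$$[(K\otimes C)\Theta(B)]=[(K\otimes C)\beta(B)]X^*=K\otimes B.\tag{8}$$
Slicing and using (S) gives $C\cdot\operatorname{sl}\Theta(b)\subset B$, which implies (L3). ∎

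*Proof of Theorem 1.* Product functionals are total in $\mathcal B(H\otimes E)_*$, so we may slice first over $H$ and then over $E$. By Lemma 2 with (S), then (2), then Lemma 3,
$$\operatorname{sl}W^\Psi=\operatorname{sl}\,(\mathrm{id}\otimes\Theta)(W)=\operatorname{sl}\Theta(\operatorname{sl}W)=\operatorname{sl}\Theta(A)=A^\Psi.\qquad∎$$

**Remark 4.** (a) Landstad's theorem gives $B=[CA^\Psi]$. If one grants this, then (5) applies to $A^\Psi$ as well as to $A$, and everything after Lemma 2 reduces to
$$\operatorname{sl}W^\Psi=\operatorname{sl}\Theta(A)=\operatorname{sl}\Theta(B)=\operatorname{sl}\Theta(A^\Psi)=\operatorname{sl}\alpha(A^\Psi)=A^\Psi.$$
We avoided this shortcut so that no work is left to a citation.

(b) Let $\Psi$ be a bicharacter and put $\Phi(p,q)=\Psi(q,p)$. The flip $W_{21}$ satisfies (2) with $A$ and $\widehat A$ interchanged, and the flip of $W^\Psi$ is $\Phi W_{21}\Phi^*$. So the same proof gives the dual formula of [K2]:
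$$\widehat A^{\,\Phi}=[(\mathrm{id}\otimes\omega)W^\Psi:\omega\in\mathcal B(L)_*].$$

## 4. The rest of the braided structure

The map $\Theta$ also yields the other general results of [K2]. We use three textbook facts [Wi]:

- For a covariant pair $(\pi,u)$ of an action of a group $G$ on $D$, the space $[u(C^*(G))\pi(D)]$ is a C\*-algebra, namely the image of $G\ltimes D$.
- $[C_0(\Gamma)C]=K$.
- For abelian $\Gamma$, the regular representation of $\Gamma\ltimes D$ induced from a faithful representation of $D$ is faithful.

Let $\iota_1(a)=a\otimes1$ and $\iota_2(a)=1\otimes a$. We also use the basic properties of the undeformed quantum group [Wo, SW]: $\Delta$ is coassociative, $[\iota_j(A)\Delta(A)]=A\otimes A$ for $j=1,2$, and $(\mathrm{id}\otimes\Delta)W=W_{12}W_{13}$.

An equivariant morphism $\phi:A_1\to A$ extends to a morphism $\tilde\phi:\Gamma\ltimes A_1\to\Gamma\ltimes A$ that fixes each $\lambda_t$. Let $\phi^\Psi$ be the restriction of $\tilde\phi$ to $A_1^\Psi$. As in [K2], put $D_1\otimes_\Psi D_2=(D_1^{\overline\Psi}\otimes D_2^{\overline\Psi})^\Psi$, using the diagonal action, and likewise for morphisms.

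**Theorem 5.** *Let $\Psi$ be any continuous 2-cocycle.*

**(a)** *Deformation by $\Psi$ is an autoequivalence of the category of $\Gamma$-C\*-algebras, and deformation by $\overline\Psi$ is its inverse. With $\otimes_\Psi$ and the deformed flips, this category is braided monoidal.*

**(b)** *The morphism $\Delta^\Psi:A^\Psi\to A^\Psi\otimes_\Psi A^\Psi$ is coassociative, and $[\iota_j^\Psi(A^\Psi)\Delta^\Psi(A^\Psi)]=A^\Psi\otimes_\Psi A^\Psi$ for $j=1,2$.*

**(c)** *We have $W^\Psi\in M(\mathcal K(L)\otimes A^\Psi)$, and*
$$(\mathrm{id}\otimes\Delta^\Psi)(W^\Psi)=(\mathrm{id}\otimes\iota_1^\Psi)(W^\Psi)\,(\mathrm{id}\otimes\iota_2^\Psi)(W^\Psi).$$

Parts (a) and (b) are Theorem 3.6 and Propositions 4.6 and 4.7 of [K2]. Part (c) is its Theorem 4.9 with the multiplier hypothesis now proved.

*Proof.* In Steps 1–3, $A$ is an arbitrary $\Gamma$-C\*-algebra. Lemma 3 holds in this generality, since its proof did not involve $W$.

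*Step 1: stabilization.* We show that
$$[(K\otimes1)\Theta(A)]=K\otimes A^\Psi=[\Theta(A)(K\otimes1)].\tag{9}$$
This is the usual Takai duality argument; compare [BNS, §2].

Since $m_r\otimes1$ commutes with $X$, equation (7) says that $\Theta$ and $r\mapsto m_r^*\otimes1$ form a covariant pair for the action $\beta$. So $N=[(C_0(\Gamma)\otimes1)\Theta(B)]$ is a C\*-algebra. By (3), $B=[CA]$ and $[C_0(\Gamma)C]=K$, we have $N=[(K\otimes1)\Theta(A)]$. As $N=N^*$,
$$N=[\Theta(A)(K\otimes1)]=[(K\otimes1)\Theta(A)(K\otimes1)].$$
Taking rank-one operators in $K$ shows that the last space is $K\otimes\operatorname{sl}\Theta(A)=K\otimes A^\Psi$. This proves (9).

It follows that $A^\Psi$ is a C\*-algebra and that $\Theta|_A$ is a morphism $A\to K\otimes A^\Psi$. Comparing (9) with (8) gives $[CA^\Psi]=B$. In particular, the inclusion $A^\Psi\subset M(B)$ is nondegenerate.

*Step 2: products.* Let $\phi_j:A_j\to A$, for $j=1,2$, be equivariant morphisms with $[\phi_1(A_1)\phi_2(A_2)]=A$. Each $\tilde\phi_j$ fixes the $\lambda_t$ and intertwines the actions $\beta$, so $(\mathrm{id}\otimes\tilde\phi_j)\Theta=\Theta\tilde\phi_j$. Apply $\mathrm{id}\otimes\tilde\phi_j$ to (9) for $A_j$, and multiply the two results:
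$$K\otimes[\phi_1^\Psi(A_1^\Psi)\phi_2^\Psi(A_2^\Psi)]=\big[(K\otimes1)\,\Theta\big(\phi_1(A_1)\phi_2(A_2)\big)\,(K\otimes1)\big]=K\otimes A^\Psi.$$
Hence
$$[\phi_1^\Psi(A_1^\Psi)\,\phi_2^\Psi(A_2^\Psi)]=A^\Psi.\tag{10}$$
Taking $\phi_2=\mathrm{id}$ shows that $\phi_1^\Psi$ is a morphism $A_1^\Psi\to A^\Psi$. It is equivariant for the actions $\operatorname{Ad}\lambda$. The construction respects identities and composition, so deformation is a functor.

*Step 3: proof of (a).* Since $[CA^\Psi]=B$, there is a canonical surjection $\Gamma\ltimes A^\Psi\to B$. Its composition with $\Theta$ sends $\lambda_t$ to $\lambda_t\otimes1$ and $x\in A^\Psi$ to $\alpha(x)$. This composition is the regular representation, so the surjection is an isomorphism. It carries the dual action to $\beta$.

Twisting $\beta$ by $\overline\Psi$ gives back $\hat\rho$. So Lemma 3 for the trivial cocycle identifies $(A^\Psi)^{\overline\Psi}$ with $\operatorname{sl}\alpha(A)=A$. This identification is natural, because $\phi$ and $(\phi^\Psi)^{\overline\Psi}$ are both restrictions of $\tilde\phi$. The same holds with $\Psi$ and $\overline\Psi$ interchanged, so deformation is an equivalence.

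By definition, $\otimes_\Psi$ and the deformed flips are obtained by transporting the usual symmetric monoidal structure along this equivalence. They therefore satisfy the same axioms.

*Step 4: proof of (b) and (c).* By (a), $A^\Psi\otimes_\Psi A^\Psi=(A\otimes A)^\Psi$. Coassociativity follows by applying the functor to $(\Delta\otimes\mathrm{id})\Delta=(\mathrm{id}\otimes\Delta)\Delta$. The cancellation laws are (10) for the pairs $(\iota_j,\Delta)$.

We have $W\in M(\mathcal K(H)\otimes A)$, and $\Theta|_A$ is a morphism into $K\otimes A^\Psi$ by Step 1. So Lemma 2 gives
$$W^\Psi\in M(\mathcal K(H)\otimes K\otimes A^\Psi)=M(\mathcal K(L)\otimes A^\Psi).$$
Finally, as observed in [K2], the maps $\tilde\Delta$, $\tilde\iota_1$ and $\tilde\iota_2$ all fix $C$. The two sides of the equation in (c) are therefore $\Omega W_{12}W_{13}\Omega^*$ and $(\Omega W_{12}\Omega^*)(\Omega W_{13}\Omega^*)$, which are equal. ∎

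We do not revisit the Minkowski space example of [K2], and we make no claim about the further question raised there of whether $W^\Psi\in M(\widehat A^{\,\Phi}\otimes A^\Psi)$.
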